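\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Surfaces with cross-caps]{Regular homotopy of surfaces with
cross-caps: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R45; 58K30; 57R42}
\keywords{locally generic mapping, regular homotopy, cross-cap,
corrugation}

\begin{abstract}
We give a short proof of a theorem of Juh\'asz: two locally generic
mappings of a closed connected surface into $\Real^3$ with the same
positive number of cross-caps are regularly homotopic, and the
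homotopy can be made to match the cross-caps in any prescribed way.
The proof assumes no result of immersion theory and does not
distinguish between orientable and non-orientable surfaces.
\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the paper \cite{J1} of A.~Juh\'asz, which
extends regular homotopy from immersed surfaces in $\Real^3$ to
surfaces with cross-caps. Its main theorem says that once cross-caps
are present, their number is the only invariant. The sequel \cite{J2}
treats manifolds of dimension greater than three and refers back to
\cite{J1} for surfaces. I know of no other proof of the surface case.

The proof in \cite{J1} removes a disc about each cross-cap and applies
the Hirsch--Smale classification \cite{Hirsch, Smale} and Pinkall's
work \cite{Pinkall} to the remaining immersion. The resulting
cohomology class is corrected by explicit diffeomorphisms. These are
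constructed separately for orientable and non-orientable surfaces, and
their action on homology is computed. Finally the discs are put back
one at a time, using Smale's covering homotopy lemma.

We work instead with a matrix-valued function $A$ satisfying
$dg=A\,df$, where $f$ and $g$ are the given mappings. Two observations
shorten the argument. First, we choose a $1$-skeleton on which $A$ is
null-homotopic \emph{before} bringing the cross-caps of $f$ and $g$
together. Its complement is a disc, and it does not matter how the
cross-caps are moved inside this disc. So no particular diffeomorphism
has to be studied, and every bijection between the singular sets is
obtained at once. Second, a null-homotopy of $A$ gives, by a single
formula, a homotopy from $f$ to $g$ which is already regular near all
the cross-caps. Adding explicit waves makes it regular everywhere
else.

Two ideas are borrowed. Removing the obstruction by pushing a $1$-cell
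through a cross-cap is due to Juh\'asz \cite{J1,J2}, as is the general
plan of a diffeotopy followed by a homotopy that fixes the singular
points. The waves are Thurston's figure-eight corrugations
\cite{Levy}. We add them one direction at a time, as in Gromov's
convex integration \cite{Gromov}, using a local formula of the kind
studied by Theilli\`ere \cite{Th}. In particular Lemma~\ref{lem:waves}
is a known case of the $h$-principle for immersions. Its short proof
is included so that no part of that theory has to be quoted.

\section{The main result}

Throughout, $M$ is a closed connected surface, and mappings and
families of mappings are smooth. Diffeotopies start at the identity.
Put
\[ w(x,y)=(x^2,y,xy). \]

\begin{defn}
A mapping $f\colon M\To\Real^3$ has a \emph{cross-cap} at $p$ if
$f\circ\sigma=\alpha\circ w$ for some germs of diffeomorphisms
$\sigma\colon(\Real^2,0)\To(M,p)$ and
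$\alpha\colon(\Real^3,0)\To(\Real^3,f(p))$. It is \emph{locally
generic} if it has a cross-cap at every point where $df$ is not
injective. These points form a finite set $S(f)$.
\end{defn}

\begin{rem}\label{rem:or}
We have
\[ w(-x,y)=\diag(1,1,-1)\,w(x,y),\qquad
   w(x,-y)=\diag(1,-1,-1)\,w(x,y). \]
By the first identity we can, and always will, take $\alpha$ to
preserve orientation. By the second, $\sigma$ can still be chosen to
induce either orientation of $T_pM$.
\end{rem}

\begin{defn}
A \emph{regular homotopy} is a smooth family $H_t$, $t\in[0,1]$, of
locally generic mappings. We then write $H_0\sim H_1$. The cross-caps
of $H_t$ move along curves in $M$, and following these curves gives a
bijection $i_H\colon S(H_0)\To S(H_1)$.
\end{defn}

\begin{thm}[Juh\'asz \cite{J1}]\label{thm:main}
Let $f,g\colon M\To\Real^3$ be locally generic, with
$\abs{S(f)}=\abs{S(g)}>0$, and let $i\colon S(f)\To S(g)$ be any
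bijection. Then there is a regular homotopy $H$ from $f$ to $g$ with
$i_H=i$. In particular $f\sim g$.
\end{thm}

\section{Proof of the main result}

Let $G$ be the group of real $3\times3$ matrices of positive
determinant. We use the following textbook facts.

\begin{itemize}
\item[(a)] $G$ deformation retracts to $SO(3)\cong\Real P^3$. Hence
$G$ is connected, $\pi_2(G)=0$, and $\pi_1(G)=\mathbb Z_2$ is
generated by a full turn about an axis.

\item[(b)] $M$ has a cell decomposition with one vertex, smooth edges
and one $2$-cell. We call the $1$-skeleton $\Gamma$ of such a
decomposition a \emph{spine}. It is a bouquet of circles (a point if
$M=S^2$), and it can be chosen to miss a given finite set.

\item[(c)] (The disc theorem.) Let $U$ be a connected oriented surface
without boundary. For $1\le j\le k$ let
$\sigma_j,\tau_j\colon(\Real^2,0)\To U$ be orientation-preserving
germs of embeddings, with the points $\sigma_j(0)$ distinct and the
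points $\tau_j(0)$ distinct. Then some compactly supported diffeotopy
$\varphi_t$ of $U$ satisfies $\varphi_1\circ\tau_j=\sigma_j$ near $0$
for all $j$. (For $k=1$ see \cite[Chapter~8, Theorem~3.1]{HirschDT}.
The general case follows by induction, deleting from $U$ the centres
already treated.)
\end{itemize}

We begin with the waves. The symbol $d$ always denotes the
differential with the parameter $t$ held fixed.

\begin{lem}\label{lem:waves}
Let $V\subset M$ be open. For $t\in[0,1]$ let
$h_t\colon M\To\Real^3$ be a family of mappings, and let $\Phi_t$ be a
family of $\Real^3$-valued $1$-forms on $M$, injective at every point
of $V$. Suppose that $\Phi-dh$ vanishes outside a compact subset of
$V\times(0,1)$. Then $h$ can be changed on a compact subset of
$V\times(0,1)$ so that every $h_t|V$ becomes an immersion.
\end{lem}

\begin{proof}
By a partition of unity, $\Phi-dh$ is a finite sum of terms $a\,dx$,
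where $x$ is one of the coordinates $x,y$ of a chart $W\subset V$, and
$a$ is an $\Real^3$-valued function with compact support in
$W\times(0,1)$. We use induction on the number of terms. If there are
none, then $dh=\Phi$ and we are done. Otherwise pick a term $a\,dx$.
It suffices to find an $\Real^3$-valued function $c$, with compact
support in $W\times(0,1)$, such that
\[ \Phi'=\Phi-a\,dx+dc \]
is injective over $V$. Indeed, $\Phi'-d(h+c)$ is the sum of the
remaining terms.

On $W\times[0,1]$ the vectors $u=\Phi(\partial_x)$,
$v=\Phi(\partial_y)$ and $n=u\times v$ form a basis. Write
$a=a_1u+a_2v+a_3n$. The plane loop $\ell(s)=(\cos2s,\sin s)$ misses
the half-line $(-\infty,0]\times\{0\}$, because $\sin s=0$ implies
$\cos 2s=1$. In particular $\min\abs{\ell}>0$. Choose a smooth
function $r\ge0$, with compact support in $W\times(0,1)$, such that
$r\min\abs{\ell}>\abs{(a_1-1,a_3)}$ on $\supp a$. Then
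\[ r\,\ell(s)\ne(a_1-1,a_3)\quad\text{for all } s. \]
On $\supp a$ this holds because the left side is longer, and elsewhere
because the right side is $(-1,0)$. Equivalently, the vector
\[ z(s)=u-a+r\bigl(\cos(2s)\,u+\sin(s)\,n\bigr) \]
is never a multiple of $v$. By compactness and periodicity,
$\abs{z(s)\times v}$ has a positive lower bound on
$(\supp r)\times\Real$. Now put
\[ c=\frac rN\Bigl(\tfrac12\sin(2Nx)\,u-\cos(Nx)\,n\Bigr). \]
Outside $\supp r$ we have $\Phi'=\Phi$. On $\supp r$ we have,
uniformly,
\[ \Phi'(\partial_x)=z(Nx)+O(1/N),\qquad
   \Phi'(\partial_y)=v+O(1/N). \]
These two vectors are independent when $N$ is large.
\end{proof}

\begin{defn}
Let $f$ and $g$ be locally generic with $S(f)=S(g)$. A
\emph{comparison map} for $(f,g)$ is a mapping $A\colon M\To G$ such
that
\begin{itemize}
\item[(i)] $dg=A\,df$ on $M$, and
\item[(ii)] near each $q\in S(f)$ we have $g=\psi_q\circ f$, where
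$\psi_q$ is a local diffeomorphism of $\Real^3$ whose derivative at
$f(q)$ is $A(q)$.
\end{itemize}
\end{defn}

The next lemma is the only place where the existence of a cross-cap is
needed.

\begin{lem}\label{lem:spine}
Let $f$, $g$ and $i$ be as in Theorem~\ref{thm:main}. There is a
diffeotopy $\varphi_t$ of $M$ such that $\varphi_1^{-1}|S(f)=i$ and
$(f\circ\varphi_1,g)$ has a null-homotopic comparison map.
\end{lem}

\begin{proof}
For any diffeotopy $\theta_t$ we may replace $f$ and $i$ by
$f\circ\theta_1$ and $i\circ\theta_1$. So we may assume that some
cross-cap $p$ of $f$ is not in $S(g)$. Let $P=S(f)\cup S(g)$.

In local coordinates, at a regular point of $f$, let $F_f\in G$ be the
matrix with columns $f_x$, $f_y$, $f_x\times f_y$, and define $F_g$
likewise. A change of coordinates multiplies both on the right by the
same matrix. Hence
\begin{equation}\label{eq:C}
C=F_gF_f^{-1}\colon M\setminus P\To G
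\end{equation}
is well defined, and $dg=C\,df$. Call a loop in $M\setminus P$
\emph{even} if its image under $C$ is contractible, and \emph{odd}
otherwise. By (a), parities add when loops are composed.

\emph{A small circle about $p$ is odd.} Since $F_g$ extends over $p$,
we must show that $F_f$ is not contractible on this circle. Use
coordinates in which $f=\alpha\circ w$. The mapping $(d\alpha)\circ w$
into $G$ also extends over $p$, so on the circle the pair $(f_x,f_y)$
is homotopic, through independent pairs, to $(w_x,w_y)$. This is the
member $s=1$ of the family of independent pairs
\[ \bigl((1+s)x,\,0,\,y\bigr),\quad(0,\,1,\,sx),\qquad 0\le s\le1. \]
For $s=0$ the pair, and with it the cross product, makes one full turn
about the second axis. The claim follows from (a).

\emph{There is a spine in $M\setminus P$ all of whose circles are
even.} Take any spine $\Gamma$ missing $P$, and suppose that one of
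its circles $e$ is odd. Since $M\setminus(\Gamma\cup P)$ is connected,
there is an embedded arc which leaves $e$ transversally at a point
other than the vertex, ends at $p$, and otherwise misses
$\Gamma\cup P$. By a diffeotopy supported in a thin neighbourhood of
the arc, push a short piece of $e$ along the arc and past $p$. We
obtain a new spine missing $P$, whose other circles are unchanged. Up
to homotopy in $M\setminus P$, the circle $e$ has acquired a detour
going once around $p$, so it is now even. Repeating this for each odd
circle proves the claim.

Fix such a spine $\Gamma$, and orient the open disc
$U=M\setminus\Gamma$, which contains $P$. Let
$S(f)=\{p_1,\dots,p_k\}$ and $q_j=i(p_j)$. By Remark~\ref{rem:or}
there are normal forms
\[ f\circ\sigma_j=\alpha_j\circ w \ \text{ at } p_j,\qquad
   g\circ\tau_j=\beta_j\circ w \ \text{ at } q_j, \]
in which $\sigma_j$, $\tau_j$, $\alpha_j$, $\beta_j$ all preserve
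orientation. Take $\varphi_t$ from (c), extend it by the identity to
$M$, and put $f'=f\circ\varphi_1$. Then $\varphi_1(q_j)=p_j$, so
$S(f')=S(g)$. Near $q_j$ we have $g=\psi_j\circ f'$ with
$\psi_j=\beta_j\circ\alpha_j^{-1}$.

Formula \eqref{eq:C} for the pair $(f',g)$ gives
$C'\colon M\setminus S(g)\To G$ with $dg=C'df'$. Since $f'=f$ near
$\Gamma$, we have $C'=C$ on $\Gamma$. On a whole neighbourhood of
$q_j$, the mapping $C_j=(d\psi_j)\circ f'$ into $G$ satisfies
$dg=C_j\,df'$. Choose functions $\chi_j\colon M\To[0,1]$, equal to $1$
near $q_j$, with small disjoint supports in $U$, and set
\[ A=\Bigl(1-\sum_j\chi_j\Bigr)C'+\sum_j\chi_jC_j. \]
Where $C'$ and $C_j$ are both defined they agree on a plane, the image
of $df'$. So the determinant is affine on the segment joining them,
and stays positive. Thus $A$ takes values in $G$ and is a comparison
map for $(f',g)$.

The restriction $A|\Gamma=C|\Gamma$ is null-homotopic, since all
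circles of $\Gamma$ are even. Hence $A$ factors up to homotopy through
$M/\Gamma\cong S^2$, and is null-homotopic because $\pi_2(G)=0$.
\end{proof}

\begin{lem}\label{lem:fix}
If $(f,g)$ has a null-homotopic comparison map $A$, then there is a
regular homotopy $H$ from $f$ to $g$ with $S(H_t)=S(f)$ for all $t$.
\end{lem}

\begin{proof}
Write $S=S(f)$, and let $A_t\colon M\To G$ be a smooth homotopy from
the constant mapping $A_0=I$ to $A_1=A$. For $q\in S$ choose
$\chi_q\colon M\To[0,1]$, equal to $1$ near $q$, with disjoint
supports, and put
\[ L_t=A_t+\sum_{q\in S}\chi_q\,\bigl(A_t(q)-A_t\bigr). \]
Then $L_0=I$, and $L_t$ has the constant value $A_t(q)$ on a
neighbourhood of $q$ which does not depend on $t$. Define
\begin{equation}\label{eq:h}
h_t=L_tf+t\,(g-L_1f),\qquad B_t=L_t+t\,(A-L_1).
\end{equation}
Clearly $h_0=f$ and $h_1=g$. As the supports of the $\chi_q$ shrink,
$L_t$ tends to $A_t$ uniformly on $M\times[0,1]$, and hence so does
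$B_t$. We take the supports so small that $B_t$ is everywhere
invertible. Then $\Phi_t=B_t\,df$ is injective over $V=M\setminus S$.
From $dg=A\,df$ we get
\[ dh_t-\Phi_t=(dL_t-t\,dL_1)\,f, \]
which vanishes for $t=0$, for $t=1$, and on a fixed neighbourhood of
$S$.

Near $q\in S$ we have $h_t=\psi_{q,t}\circ f$, where
\[ \psi_{q,t}(\xi)=A_t(q)\,\xi+t\bigl(\psi_q(\xi)-A(q)\,\xi\bigr). \]
The derivative of $\psi_{q,t}$ at $f(q)$ is the invertible matrix
$A_t(q)$. Therefore every $h_t$ has a cross-cap at $q$.

Reparametrize $t$ so that the families $h_t$ and $\Phi_t$ are
stationary near $t=0$ and $t=1$. Now Lemma~\ref{lem:waves} applies. It
makes every $h_t$ an immersion on $V$, and changes nothing near $S$ or
at $t=0,1$. The result is the required $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\varphi_t$ from Lemma~\ref{lem:spine}. The family
$f\circ\varphi_t$ is a regular homotopy, in which each $p\in S(f)$
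travels along $\varphi_t^{-1}(p)$ to $i(p)$. By Lemma~\ref{lem:fix}, a
second regular homotopy leads from $f\circ\varphi_1$ to $g$ and keeps
the singular points fixed. Make both stationary near their ends and
join them. This gives a regular homotopy $H$ from $f$ to $g$ with
$i_H=i$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Gromov}
M.~Gromov, \emph{Partial differential relations}, Springer, Berlin,
1986.

\bibitem{Hirsch}
M.~W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc.
\textbf{93} (1959), 242--276.

\bibitem{HirschDT}
M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in
Mathematics, vol.~33, Springer, New York, 1976.

\bibitem{J1}
A.~Juh\'asz, \emph{Regular homotopy classes of locally generic
mappings}, Topology Appl. \textbf{138} (2004), 45--59;
arXiv:math/0506563.

\bibitem{J2}
A.~Juh\'asz, \emph{Regular homotopy classes of singular maps}, Proc.
London Math. Soc. (3) \textbf{90} (2005), 738--762;
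arXiv:math/0506566.

\bibitem{Levy}
S.~Levy, \emph{Making waves: a guide to the ideas behind Outside In},
with an article by W.~Thurston, A~K~Peters, Wellesley, 1995.

\bibitem{Pinkall}
U.~Pinkall, \emph{Regular homotopy classes of immersed surfaces},
Topology \textbf{24} (1985), 421--434.

\bibitem{Smale}
S.~Smale, \emph{The classification of immersions of spheres in
Euclidean spaces}, Ann. of Math. (2) \textbf{69} (1959), 327--344.

\bibitem{Th}
M.~Theilli\`ere, \emph{Convex integration theory without integration},
Math. Z. \textbf{300} (2022), 2737--2770; arXiv:1909.04908.

\end{thebibliography}
\end{document}
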